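\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\Ha}{\mathcal{H}^2}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Thresholds for the branching of minimal disks]{Sharp isoperimetric thresholds for the branching of minimal disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Creutz and Romney found minimal disks that collapse a continuum in spaces whose isoperimetric constant is arbitrarily close to $(4\pi)^{-1}$. We study how fast the constant must approach $(4\pi)^{-1}$ at small scales in order to prevent this. Suppose that closed curves of length $l$ have filling area at most $(1+\omega(l))\,l^2/4\pi$. For $\omega(l)=c/\log(1/l)$, we show that collapsing is possible if and only if $c>1/2$. In that case the collapsed continua can be dense. For a general concave $\omega$, we show that branch points are always isolated if $\omega$ satisfies the Dini condition, and that otherwise the branch set can be the entire disk.
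\end{abstract}

\maketitle

\section{Introduction}

\subsection{Collapsing of minimal disks}
Let $X$ be a proper geodesic metric space and $\Gamma\subset X$ a rectifiable Jordan curve. Write $\Lambda(\Gamma,X)$ for the set of Sobolev maps $u\in N^{1,2}(\D,X)$ whose trace parametrizes $\Gamma$ weakly monotonically. A \emph{minimal disk} spanning $\Gamma$ is an element of $\Lambda(\Gamma,X)$ that has least area, and least energy subject to this. Lytchak and Wenger \cite{LW17} proved that minimal disks exist and are continuous on $\cD$ when $X$ satisfies a quadratic isoperimetric inequality. The \emph{branch set} of $u$ consists of the points of $\D$ that have no neighborhood on which $u$ is injective. We say that $u$ \emph{collapses} a set if it is constant on that set.

If the isoperimetric constant of $X$ is $(4\pi)^{-1}$, then $X$ is CAT(0) by \cite{LW18b}, and branch points are isolated by a theorem of Stadler \cite{Sta21}. Answering a question from \cite{LW18a}, Creutz and Romney \cite[Theorem 1.1]{CR} showed that no larger constant suffices. For each $C>(4\pi)^{-1}$, they constructed a metric disk with isoperimetric constant at most $C$ in which every minimal disk spanning the boundary collapses a nondegenerate continuum.

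To locate the transition between these two results, we let the isoperimetric constant depend on the scale. The \emph{Dehn function} $\delta_X(l)$ is the supremum of the filling areas of closed Lipschitz paths of length at most $l$. The transition occurs at a logarithmic rate with an explicit critical constant.

\begin{thm}\label{thm:log}
Let $c\geq 0$. There is a proper geodesic metric space $X$ that satisfies
\[
\delta_X(l)\leq\Big(1+\frac{c}{\log(1/l)}\Big)\frac{l^2}{4\pi}\quad\text{for all small } l
\]
and contains a minimal disk collapsing a nondegenerate continuum if and only if $c>1/2$.
\end{thm}

This is a special case of an integral test. A \emph{gauge} is a continuous, concave, nondecreasing function $\omega\colon[0,\infty)\to[0,1]$ with $\omega(0)=0$. Put
\[
\delta_\omega(l)=(1+\omega(l))\frac{l^2}{4\pi}.
\]
We call $X$ \emph{$\omega$-isoperimetric} if $\delta_X\leq\delta_\omega$, and \emph{$\omega$-isoperimetric up to some scale} if this holds on $[0,l_0]$ for some $l_0>0$.

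\begin{thm}\label{thm:collapse}
Let $\omega$ be a gauge.
\begin{enumerate}[label=(\roman*)]
\item Suppose that
\begin{equation}\label{eq:conv}
\int_0^1\exp\Big(-2\int_l^1\frac{\omega(s)}{1+\omega(s)}\frac{ds}{s}\Big)\frac{dl}{l}<\infty.
\end{equation}
Then there is an $\omega$-isoperimetric geodesic space $X$, homeomorphic to $\cD$ and with rectifiable boundary, such that for every minimal disk spanning $\partial X$ the union of the collapsed nondegenerate continua is dense in $\cD$.
\item Suppose that
\begin{equation}\label{eq:div}
\int_0^1\exp\Big(-2\int_l^1\omega(s)\frac{ds}{s}\Big)\frac{dl}{l}=\infty.
\end{equation}
If $X$ is proper, geodesic and $\omega$-isoperimetric up to some scale, then no minimal disk in $X$ collapses a nondegenerate continuum in $\cD$.
\end{enumerate}
\end{thm}

Since $0\leq\omega-\omega/(1+\omega)\leq\omega^2$, exactly one of \eqref{eq:conv} and \eqref{eq:div} holds whenever $\int_0^1\omega(s)^2\,ds/s<\infty$. If $\omega(l)=c/\log(1/l)$ near $0$, both integrals behave like $\int_0 dl/(l\log^{2c}(1/l))$, and Theorem~\ref{thm:log} follows. A gauge can fail both conditions only if $\omega(l)\log(1/l)$ has lower limit at most $1/2$ and upper limit $\infty$ as $l\to0$. We do not decide what happens for gauges that fail both.

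Taking $c=1$ and $\sup\omega<4\pi C-1$ in part (i) recovers \cite[Theorem 1.1]{CR}, with a dense family of collapsed continua in place of a single one.

\subsection{The size of the branch set}
A minimal disk that collapses nothing can still have many branch points. The threshold for this behavior is different, and here we obtain a characterization for all gauges.

\begin{thm}\label{thm:branch}
Let $\omega$ be a gauge.
\begin{enumerate}[label=(\roman*)]
\item If $\int_0^1\omega(s)\,ds/s=\infty$, then there are a compact geodesic $\omega$-isoperimetric space $X$ and a rectifiable Jordan curve $\Gamma\subset X$ such that every minimal disk spanning $\Gamma$ has branch set equal to $\D$.
\item If $\int_0^1\omega(s)\,ds/s<\infty$ and $X$ is proper, geodesic and $\omega$-isoperimetric up to some scale, then the branch set of a minimal disk in $X$ has no accumulation point in $\D$.
\end{enumerate}
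\end{thm}

An upper curvature bound corresponds to a relative error of order $l^2$ in the Dehn function; see \cite{LW18b,SW}. Thus part (ii) extends the isolation of branch points in \cite{Sta21} to spaces without any curvature bound. It applies, for instance, to closed manifolds with a Dini continuous Riemannian metric. For $\omega(l)=c/\log(1/l)$ with $0<c\leq1/2$, the two theorems together give minimal disks that are nowhere locally injective and yet have totally disconnected fibers.

\subsection{Outline of the proofs}
Stadler's proof relies on the monotonicity of area densities in CAT(0) spaces. We derive a substitute from the isoperimetric inequality alone. Averaging the squared conformal factor of a minimal disk over rotations about a point produces a surface of revolution. Testing the isoperimetric inequality on disks centered at that point, as in Morrey's classical argument, bounds the order of vanishing from below. To bound it from above, we use domains modeled on Euclidean disks that have the point on their \emph{boundary}. Such disks are familiar as isoperimetric regions for radial power densities \cite{DDNT10}. The resulting estimate prevents a minimal disk from being constant on an open set, and the surgery of \cite[Section 6]{CR} reduces Theorem~\ref{thm:collapse}(ii) to that case. Under the Dini condition, the estimate also shows that blow-ups are conical, which leads to Theorem~\ref{thm:branch}(ii).

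Like the examples in \cite{CR,RRR19}, ours are built from surfaces of revolution. A variant of Hurwitz's Fourier series argument gives a bound for their Dehn functions that matches the estimate above. We then insert small pieces of such surfaces into a disk along a dense set. For Theorem~\ref{thm:branch}(i) we also fold a short arc in each piece, in the spirit of Borsuk's two-dimensional absolute retracts that contain no disk \cite{Bor67}.

\subsection{Organization}
Section~\ref{sec:prelim} collects the results that we quote. The monotonicity formula is proved in Section~\ref{sec:mono}, and it is applied in Section~\ref{sec:reg} to prove part (ii) of Theorems~\ref{thm:collapse} and~\ref{thm:branch}. Section~\ref{sec:rev} treats surfaces of revolution. Part (i) of both theorems is proved in Section~\ref{sec:ex}.

\section{Preliminaries}\label{sec:prelim}

We use the Reshetnyak energy $E^2_+$, the parametrized Hausdorff area and the notion of almost every path as in \cite[Section 2]{CR}.

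\subsection{Dehn functions}
For a closed Lipschitz path $\gamma$ in $X$, let $\Fill(\gamma)$ be the infimum of the areas of maps in $N^{1,2}(\D,X)$ with trace $\gamma$. It is unchanged by monotone reparametrization and does not increase under $1$-Lipschitz maps. If $\alpha,\beta,c$ are Lipschitz paths with a common initial point and a common terminal point, then gluing two fillings along $c$ gives
\begin{equation}\label{eq:subadd}
\Fill(\alpha\beta^{-1})\leq\Fill(\alpha c^{-1})+\Fill(c\beta^{-1}).
\end{equation}
For a gauge $\omega$, the function $\delta_\omega$ is superadditive, and concavity of $\omega$ gives $\delta_\omega(\kappa l)\leq\kappa^3\delta_\omega(l)$ for $\kappa\geq1$.

The following stability result goes back to Lytchak--Wenger--Young \cite{LWY20}. We use the form given in \cite[Theorem 2.6]{Wen19}.

\begin{thm}\label{thm:stable}
Let $X_n$ be proper geodesic spaces with $\delta_{X_n}(l)\leq(C+\varepsilon_n)l^2$ for $l<l_0$, where $\varepsilon_n\to0$. Then the Dehn function of any ultralimit of $(X_n)$ is at most $Cl^2$ for $l<l_0$.
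\end{thm}

Applying this for each $l_0$ with $C=(1+\omega(l_0))/4\pi$, we see that a Gromov--Hausdorff limit of proper geodesic $\omega$-isoperimetric spaces is $\omega$-isoperimetric.

\subsection{Minimal disks}

\begin{lemm}\label{lemm:basic}
Let $X$ be proper and geodesic with $\delta_X\leq\delta_\omega$ on $[0,l_0]$, and let $u$ be a minimal disk in $X$.
\begin{enumerate}[label=(\alph*)]
\item The map $u$ has a representative that is continuous on $\cD$ and satisfies Lusin's condition (N). In particular, the area formula holds for it.
\item If $\Omega\subset\D$ is a Jordan domain and $l=\ell(u|_{\partial\Omega})<l_0$, then $\Area(u|_\Omega)\leq\delta_\omega(l)$.
\item The map $u$ is weakly conformal. Thus there is a Borel function $\lambda\in L^2(\D)$ such that $\Area(u|_\Omega)=E^2_+(u|_\Omega)=\int_\Omega\lambda^2$ for open $\Omega\subset\D$, and $\ell(u\circ\gamma)=\int_\gamma\lambda\,ds$ for almost every path $\gamma$.
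\end{enumerate}
\end{lemm}

\begin{proof}
Part (a) is proved in \cite{LW17}. Part (b) is \cite[Proposition 1.8]{LW18a}, applied at scales decreasing to $l$.

Minimal disks are weakly conformal if $X$ has property (ET), that is, if approximate metric derivatives of Sobolev disks in $X$ come almost everywhere from possibly degenerate inner products; see \cite{LW17} and \cite[Section 1.4]{LW18a}. Suppose that (ET) fails. By \cite[Lemma 3.2]{Wen19}, there is a non-Euclidean normed plane whose finite subsets embed with arbitrarily small distortion into $\eta^{-1}X$ for arbitrarily small $\eta$. This plane therefore embeds isometrically into an ultralimit of spaces $\eta_n^{-1}X$ with $\eta_n\to0$. The ultralimit is complete and geodesic, and its Dehn function is at most $l^2/4\pi$ by Theorem~\ref{thm:stable}. Such a space has property (ET) by \cite[Theorem 3.1]{Wen19}. This contradiction proves (c).
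\end{proof}

\section{A monotonicity formula}\label{sec:mono}

In this section and the next, $X,u,\lambda,l_0$ are as in Lemma~\ref{lemm:basic}. We decrease $l_0$ so that $\omega(l_0)\leq1/2$. For $z\in\D$ and $0\leq t<1-|z|$, define
\begin{align*}
a(t)&=\Big(\frac1\pi\int_{B(z,t)}\lambda^2\Big)^{1/2}, & w(t)&=\omega(2\pi a(t)),\\
h(t)&=\Big(\frac1{2\pi}\int_0^{2\pi}\lambda(z+te^{i\theta})^2\,d\theta\Big)^{1/2}, & r(t)&=\int_0^th(\tau)\,d\tau.
\end{align*}
We write $a_z$ when the center needs to be specified. Note that $aa'=th^2$. Fix $t_1<1-|z|$ with $0<2\pi a(t_1)\leq l_0$, and let $t_0\in[0,t_1)$ be the largest zero of $a$.

For $t\leq t_1$, every Jordan domain $\Omega\subset B(z,t)$ satisfies
\begin{equation}\label{eq:iso}
\int_\Omega\lambda^2\leq\frac{1+w(t)}{4\pi}\,\ell(u|_{\partial\Omega})^2.
\end{equation}
Indeed, this is trivial if the length is at least $2\pi a(t)$, and otherwise it follows from Lemma~\ref{lemm:basic}(b). Taking $\Omega=B(z,t)$ gives the first of the inequalities
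\begin{equation}\label{eq:circle}
a\leq\sqrt{1+w}\;th\quad\text{a.e.},\qquad\qquad r\leq\sqrt{1+w}\;a.
\end{equation}
The second follows by integrating $h\leq\sqrt{1+w}\,a'$, since $w$ is nondecreasing.

In particular, $a$ and $r$ are locally absolutely continuous on $(t_0,t_1]$ with almost everywhere positive derivatives, and both tend to $0$ as $t\to t_0$. Either may therefore serve as the independent variable. We write $\bar t,\bar a,\bar w$ for $t,a,w$ as functions of $r\in(0,r(t_1)]$, and we regard
\[
q=\frac{a^2}{r\,t\,h}
\]
as a function of $r$. From $aa'=th^2$ and $r'=h$ we obtain
\begin{equation}\label{eq:change}
\frac{da}{a}=\frac1q\,\frac{dr}{r},\qquad\qquad \frac{dt}{t}=q\,\frac{r^2}{a^2}\,\frac{dr}{r}=\Big(\frac{dr}{da}\Big)^2\frac{da}{a}.
\end{equation}
At the vertex of a Euclidean cone one has $q\equiv1$. The main estimate bounds the average of $q$ with respect to the probability measure
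\[
d\nu(x)=\frac4\pi\frac{x^2}{\sqrt{1-x^2}}\,dx\quad\text{on }(0,1).
\]

\begin{lemm}\label{lemm:key}
For $0<R\leq r(t_1)$ we have $\int q(xR)\,d\nu(x)\leq1+\bar w(R)$.
\end{lemm}

\begin{proof}
Let $T=\bar t(R)$ and
\[
\beta(t)=\int_t^T\frac{r(\tau)}{\sqrt{R^2-r(\tau)^2}}\frac{d\tau}{\tau},\qquad0<t\leq T.
\]
By \eqref{eq:circle} we have $r(\tau)/\tau\leq\frac32h(\tau)$, so $0<\beta\leq3\pi/4$ on $(0,T)$. Hence
\[
\Omega_\theta=\{z+te^{i\vartheta}:0<t<T,\ |\vartheta-\theta|<\beta(t)\}
\]
is a Jordan domain in $B(z,T)$ for every $\theta$. Its two boundary arcs $t\mapsto z+te^{i(\theta\pm\beta(t))}$ are $C^1$ on $(0,T)$ and have speed $\sqrt{1+t^2\beta'^2}=R/\sqrt{R^2-r^2}$. For almost every $\theta$, Lemma~\ref{lemm:basic}(c) applies to their compact subarcs, and so
\[
\ell(u|_{\partial\Omega_\theta})=\sum_\pm\int_0^T\lambda\big(z+te^{i(\theta\pm\beta(t))}\big)\frac{R\,dt}{\sqrt{R^2-r(t)^2}}.
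\]
Minkowski's integral inequality gives
\[
\Big(\frac1{2\pi}\int_0^{2\pi}\ell(u|_{\partial\Omega_\theta})^2\,d\theta\Big)^{1/2}\leq2\int_0^T\frac{R\,h\,dt}{\sqrt{R^2-r^2}}=\pi R.
\]
On the other hand, by Fubini's theorem and \eqref{eq:change}, the mean value of $\int_{\Omega_\theta}\lambda^2$ over $\theta$ is
\begin{align*}
\int_0^T2\beta\,th^2\,dt&=\int_0^T\beta\,(a^2)'\,dt=\int_0^T\frac{a^2r}{\sqrt{R^2-r^2}}\frac{dt}{t}\\
&=\int_0^R\frac{q(r)\,r^2\,dr}{\sqrt{R^2-r^2}}=\frac{\pi R^2}{4}\int q(xR)\,d\nu(x).
\end{align*}
The lemma follows by averaging \eqref{eq:iso} over the domains $\Omega_\theta$.
\end{proof}

\begin{prop}\label{prop:mono}
There is an absolute constant $C_0>0$ such that, for $0<R_1<R_2\leq r(t_1)$,
\begin{gather}
\int_{R_1}^{R_2}(q-1-\bar w)\frac{dr}{r}\leq C_0,\label{eq:qint}\\
\frac{\bar a(R_1)}{R_1}\leq e^{C_0}\,\frac{\bar a(R_2)}{R_2}\exp\Big(\int_{\bar a(R_1)}^{\bar a(R_2)}\omega(2\pi s)\frac{ds}{s}\Big).\label{eq:mono}
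\end{gather}
\end{prop}

\begin{proof}
Since $d\nu\geq dx/(2\pi x)$ on $[1/2,1)$, Lemma~\ref{lemm:key} gives $\int_{R/2}^Rq\,dr/r\leq3\pi$ for every $R$. Consequently, for $0<x<1$,
\[
\int_{R_1}^{R_2}q\frac{dr}{r}\leq\int_{xR_1}^{xR_2}q\frac{dr}{r}+\int_{xR_2}^{R_2}q\frac{dr}{r}
\leq\int_{R_1}^{R_2}q(xR)\frac{dR}{R}+3\pi\Big(1+\log_2\frac1x\Big).
\]
Integrating against $\nu$ and using the lemma again, we obtain \eqref{eq:qint}.

The function $1/(1+\bar w)$ is nonincreasing with values in $(0,1]$. The inequality $y^{-1}\geq2-y$, the second mean value theorem and \eqref{eq:qint} therefore give
\[
\int_{R_1}^{R_2}\frac{1+\bar w}{q}\frac{dr}{r}\geq\log\frac{R_2}{R_1}-\int_{R_1}^{R_2}\frac{q-1-\bar w}{1+\bar w}\frac{dr}{r}\geq\log\frac{R_2}{R_1}-C_0.
\]
By \eqref{eq:change}, the left-hand side equals $\int_{\bar a(R_1)}^{\bar a(R_2)}(1+\omega(2\pi s))\,ds/s$. This proves \eqref{eq:mono}.
\end{proof}

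\section{Fibers and branch points}\label{sec:reg}

\subsection{Proof of Theorem~\ref{thm:collapse}(ii)}

\begin{prop}\label{prop:uc}
If \eqref{eq:div} holds, then $u$ is not constant on any nonempty open set.
\end{prop}

\begin{proof}
Suppose that the open set $V\subset\D$ of points near which $u$ is constant is nonempty. Since $u$ is nonconstant, there is $z'\in\D\cap\partial V$. Choose $z\in V$ close to $z'$ and put $t_1=2|z-z'|$. Then we are in the setting of Section~\ref{sec:mono} with $t_0>0$.

Regard $r$ as a function of $a\in(0,a_1]$, where $a_1=a(t_1)$. The Cauchy--Schwarz inequality gives $(r/a)^2\leq a^{-1}\int_0^a(dr/da)^2$. Hence, by Fubini's theorem and \eqref{eq:change},
\[
\int_0^{a_1}\frac{r^2}{a^2}\frac{da}{a}\leq\int_0^{a_1}\Big(\frac{dr}{da}\Big)^2\frac{da}{a}=\log\frac{t_1}{t_0}<\infty.
\]
However, \eqref{eq:mono} bounds $r^2/a^2$ from below by a positive constant multiple of $\exp(-2\int_a^{a_1}\omega(2\pi s)\,ds/s)$. So the first integral is infinite by \eqref{eq:div}.
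\end{proof}

Now suppose that $u$ maps a nondegenerate continuum $F\subset\cD$ to a point $x$. We change the parametrization as in \cite[Section 6]{CR}.

If $F\not\subset\Sone$, we pass to a nondegenerate subcontinuum and assume that $F\subset\D$. The component of $\D\setminus F$ adjacent to $\Sone$ is the image of an annulus $\Omega=\{\tau<|\zeta|<1\}$, with $\tau>0$, under a conformal map $\varphi$. We choose $\varphi$ so that it extends to a homeomorphism of $\Sone$, and then $\varphi(\zeta)$ approaches $F$ as $|\zeta|\to\tau$. If $F\subset\Sone$, we may assume that $F$ is an arc. In this case let $\Omega$ be the upper half of $\D$, and let $\varphi\colon\Omega\to\D$ be a conformal map whose boundary extension sends $[-1,1]$ onto $F$.

In both cases, set $v=u\circ\varphi$ on $\Omega$ and $v=x$ on $\D\setminus\Omega$. This map extends continuously to $\cD$ and parametrizes $\Gamma$ weakly monotonically on $\Sone$. By \cite[Lemma 6.1]{CR}, a continuous map on $\cD$ that is constant on a compact set and Sobolev on its complement is Sobolev on $\D$, with the same energy. So $v\in\Lambda(\Gamma,X)$. By conformal invariance, its area and energy do not exceed those of $u$. Thus $v$ is a minimal disk that is constant on an open set, contrary to Proposition~\ref{prop:uc}. \qed

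\subsection{Blow-ups under the Dini condition}
For the rest of this section we assume that
\[
I(s)=\int_0^s\omega(2\pi x)\frac{dx}{x}
\]
is finite. Then \eqref{eq:div} holds, so $t_0=0$ for every center $z$. With $C_1=\exp(C_0+I(l_0))$, inequality \eqref{eq:mono} gives $\bar a(r)\leq C_1\bar a(R)\,r/R$ for $r\leq R$. Define
\[
g(r)=\log\frac{\bar a(r)}{r},\qquad G(R)=\int g(xR)\,d\nu(x),\qquad W(R)=\int_0^R\bar w\,\frac{dr}{r}.
\]
The preceding bound and \eqref{eq:circle} show that, for $r\leq R$,
\begin{equation}\label{eq:gbounds}
-\tfrac12\bar w(r)\leq g(r)\leq g(R)+\log C_1,\qquad W(R)\leq I(C_1\bar a(R)).
\end{equation}
By \eqref{eq:change} we have $rg'=1/q-1\geq1-q$. Lemma~\ref{lemm:key} therefore implies that
\begin{equation}\label{eq:GW}
G+W\text{ is nondecreasing.}
\end{equation}

\begin{lemm}\label{lemm:blowup}
For each $z\in\D$ there is $N\geq1$ such that the measures
\[
\mu_t(E)=\frac1{\pi a_z(t)^2}\int_{(z+tE)\cap\D}\lambda^2
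\]
converge weakly on $\mathbb{C}$ to $\frac N\pi|\zeta|^{2N-2}\,d\mathcal{L}^2(\zeta)$ as $t\to0$.
\end{lemm}

\begin{proof}
We have $(q-1)^2/q=rg'+(q-1)$. So \eqref{eq:qint} and \eqref{eq:gbounds} show that $(q-1)^2/q$ is integrable near $0$ with respect to $dr/r$. For each $\varepsilon>0$ there is $C_\varepsilon$ with $|q-1|+|1/q-1|\leq\varepsilon+C_\varepsilon(q-1)^2/q$. Hence, for fixed $x\in(0,1)$,
\[
\int_{xR}^R\big(|q-1|+|1/q-1|\big)\frac{dr}{r}\to0\qquad\text{as }R\to0.
\]
It follows that $g(xR)-g(R)\to0$, and then that $G(R)-g(R)\to0$ by bounded convergence. By \eqref{eq:gbounds} and \eqref{eq:GW}, $g$ has a finite limit $\frac12\log N\geq0$ at $0$. Now \eqref{eq:change} gives $\bar a(xR)/\bar a(R)\to x$ and $\bar t(xR)/\bar t(R)\to x^{1/N}$. Since these functions are monotone, $a(xt)/a(t)\to x^N$ for all $x>0$.

Thus the measures $\mu_t$ are locally uniformly bounded, and any weak limit $\mu=\lim\mu_{t_j}$ with $t_j\to0$ satisfies $\mu(B(0,x))=x^{2N}$ for all $x$. It remains to identify $\mu$ on $\mathbb{C}\setminus\{0\}$. We view this set as a flat cylinder with coordinates $\zeta=e^{s+i\theta}$. Let $\rho_j$ be the density of $\mu_{t_j}$ with respect to $ds\,d\theta$. For disks $B$ in the cylinder of a fixed radius $\sigma<1$, inequality \eqref{eq:iso} gives
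\begin{equation}\label{eq:rho}
\int_B\rho_j\leq\frac{1+o(1)}{4\pi}\Big(\int_{\partial B}\sqrt{\rho_j}\Big)^2
\end{equation}
for almost every center, uniformly for centers in a bounded set.

Let $\chi(s,\theta)=\chi_1(s)\chi_2(\theta)$ be a smooth, compactly supported probability density on the cylinder with $\chi_2>0$. By Minkowski's integral inequality, \eqref{eq:rho} also holds for $\rho_j*\chi$. In the limit, the smooth positive function $\rho=\mu*\chi$ satisfies \eqref{eq:rho} with constant $(4\pi)^{-1}$ on all small disks. As in Beckenbach--Rad\'o \cite{BR33}, the Taylor expansion
\[
\frac1{4\pi}\Big(\int_{\partial B}\sqrt\rho\Big)^2-\int_B\rho=\frac{\pi\sigma^4}{8}\,\rho\,\Delta\log\rho+o(\sigma^4)
\]
at the center of $B$ shows that $\Delta\log\rho\geq0$.

Therefore $\psi=e^{-2Ns}\rho$ satisfies $\Delta\psi\geq|\nabla\psi|^2/\psi$. The identity $\mu(B(0,x))=x^{2N}$ implies that $\int\psi\,d\theta$ does not depend on $s$. So $\int\Delta\psi\,d\theta=0$, and $\psi$ is constant. Letting $\chi$ tend to a point mass, we conclude that $\mu$ is a multiple of $e^{2Ns}\,ds\,d\theta$.
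\end{proof}

The next lemma shows that almost Euclidean area growth at one scale persists at smaller scales.

\begin{lemm}\label{lemm:persist}
Let the points $z_j$ lie in a compact subset of $\D$, let $t_j\to0$, and suppose that $a_{z_j}(xt_j)/a_{z_j}(t_j)\to x$ for all $x\in(0,1)$. If $\tau_j>0$, $\tau_j/t_j\to0$ and $K>1$, then
\[
\limsup_{j\to\infty}\frac{a_{z_j}(K\tau_j)}{a_{z_j}(\tau_j)}\leq K.
\]
\end{lemm}

\begin{proof}
All functions in this proof refer to the center $z_j$. Put $R_j=r(t_j)$. Since $a(t_j)\to0$, both $\bar w(R_j)$ and $W(R_j)$ tend to $0$. For $0<x\leq1$, \eqref{eq:circle} gives
\[
\frac1{\sqrt{1+w(t_j)}}\int_0^x\frac{a(yt_j)}{a(t_j)}\frac{dy}{y}\leq\frac{r(xt_j)}{a(t_j)}\leq\sqrt{1+w(t_j)}\,\frac{a(xt_j)}{a(t_j)}.
\]
By Fatou's lemma, $r(xt_j)/a(t_j)\to x$. Monotonicity then gives $\bar a(xR_j)/R_j\to x$, that is, $g(xR_j)\to0$. By \eqref{eq:gbounds} and bounded convergence, $G(R_j)\to0$. Hence \eqref{eq:GW} and \eqref{eq:gbounds} show that $G\leq o(1)$ and $g\geq-o(1)$ uniformly on $(0,R_j]$.

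Fix $\eta\in(0,1)$ and suppose that $g(R)\geq\eta$ for some $R\leq R_j/2$. Since $\bar a$ is increasing, $g\geq\eta/2$ on $[R,e^{\eta/2}R]$. Thus
\[
G(2R)\geq\tfrac\eta2\,\nu\big([\tfrac12,\tfrac12e^{\eta/2}]\big)-o(1),
\]
which is impossible for large $j$. We conclude that $|r/a-1|\leq\eta_j$ for $t\leq t_j/3$, where $\eta_j\to0$.

Let $A_1=a(\tau_j)$ and $A_2=a(K\tau_j)$. By \eqref{eq:change} and integration by parts,
\begin{align*}
\log K&=\int_{A_1}^{A_2}\Big(\frac{dr}{da}\Big)^2\frac{da}{a}\geq\int_{A_1}^{A_2}\Big(2\frac{dr}{da}-1\Big)\frac{da}{a}\\
&=\Big[\frac{2r}{a}\Big]_{A_1}^{A_2}+\int_{A_1}^{A_2}\Big(\frac{2r}{a}-1\Big)\frac{da}{a}\geq-4\eta_j+(1-2\eta_j)\log\frac{A_2}{A_1}.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:branch}(ii)}
Suppose that branch points accumulate at $z\in\D$. Choosing pairs of points very close to these branch points, we find $x_j\neq y_j$ with $u(x_j)=u(y_j)$ whose midpoints $z_j$ satisfy
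\[
0<d_j:=|z_j-z|\to0,\qquad\tau_j:=\tfrac12|x_j-y_j|=o(d_j).
\]
We may assume that $(z_j-z)/d_j$ converges to some $\xi\in\Sone$. Let $\mu$ be the limit measure of Lemma~\ref{lemm:blowup}. For fixed $\varepsilon,x\in(0,1)$,
\[
\frac{a_{z_j}(x\varepsilon d_j)^2}{a_{z_j}(\varepsilon d_j)^2}\to\frac{\mu(B(\xi,x\varepsilon))}{\mu(B(\xi,\varepsilon))}.
\]
The right-hand side tends to $x^2$ as $\varepsilon\to0$. So if $\varepsilon_j\to0$ slowly enough, then $t_j=\varepsilon_jd_j$ satisfies the hypotheses of Lemma~\ref{lemm:persist}. Here it suffices to arrange the convergence for rational $x$, by monotonicity. Writing $A_j=a_{z_j}(\tau_j)>0$, we obtain $a_{z_j}(10\tau_j)\leq(10+o(1))A_j$.

For any center $p$, the first inequality in \eqref{eq:circle} says that $(1+w)a'/a\geq1/t$. Thus $e^{I(a(t))}a(t)/t$ is nondecreasing. At every Lebesgue point $p\in B(z_j,\tau_j)$ of $\lambda^2$, it follows for large $j$ that
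\[
\lambda(p)\leq(1+o(1))\frac{a_p(9\tau_j)}{9\tau_j}\leq(1+o(1))\frac{a_{z_j}(10\tau_j)}{9\tau_j}\leq\frac{6A_j}{5\tau_j}.
\]
Hence $u$ is Lipschitz with this constant on $\overline B(z_j,\tau_j)$. Since $u(x_j)=u(y_j)$, the two half circles from $x_j$ to $y_j$ are mapped to closed paths, each of length at most $6\pi A_j/5$. The minimality of $u$ and \eqref{eq:subadd} give
\[
\pi A_j^2\leq\Fill(u|_{\partial B(z_j,\tau_j)})\leq2\,\delta_\omega(6\pi A_j/5)=\Big(\frac{18}{25}+o(1)\Big)\pi A_j^2,
\]
a contradiction. \qed

\section{Surfaces of revolution}\label{sec:rev}

\begin{lemm}\label{lemm:hurwitz}
Let $r$ be a $2\pi$-periodic Lipschitz function, and let $\psi\in L^\infty(0,2\pi)$ satisfy $\int_0^{2\pi}\psi\notin(0,2\pi)$. Then
\[
\int_0^{2\pi}r^2\psi(1-\psi)\leq\int_0^{2\pi}(r')^2.
\]
\end{lemm}

\begin{proof}
Replacing $\psi$ by $1-\psi$ if necessary, we assume that $\int\psi\leq0$. Multiplying the negative part of $\psi$ by a constant in $[0,1]$ does not decrease the left-hand side. So we may assume that $\int\psi=0$. Then $\zeta(t)=r(t)\exp(i\int_0^t\psi)$ is periodic. In terms of its Fourier coefficients $c_n$,
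\[
\int r^2\psi=\operatorname{Im}\int\bar\zeta\zeta'=2\pi\sum n|c_n|^2\leq2\pi\sum n^2|c_n|^2=\int\big((r')^2+r^2\psi^2\big).\qedhere
\]
\end{proof}

Let $f\colon[0,\infty)\to[0,\infty)$ be continuous, and locally Lipschitz on $(0,\infty)$, with $f(0)=0$ and $f(r)\geq r$. We denote by $Y_f$ the plane with the length metric given in polar coordinates by $dr^2+f(r)^2d\theta^2$. This is a proper geodesic space. Its origin is denoted by $o$.

\begin{prop}\label{prop:rev}
Let $\omega$ be a gauge and suppose that, almost everywhere,
\begin{equation}\label{eq:f}
0\leq1-\frac{rf'(r)}{f(r)}\leq\epsilon(r):=\frac{2\omega(r/2)}{1+\omega(r/2)}.
\end{equation}
Then $\delta_{Y_f}(l)\leq(1+\omega(l))^2\,l^2/4\pi$ for all $l$. If $f(r)\geq2r$ for all $r$, then $Y_f$ is $\omega$-isoperimetric.
\end{prop}

\begin{proof}
By \eqref{eq:f}, the ratio $f(r)/r$ is nonincreasing. For $k\geq2$, the functions $\min\{f(r),kr\}$ satisfy the same hypotheses as $f$ and agree with $f$ for $r\geq r_k$, where $r_k\to0$. The corresponding distances differ from those of $Y_f$ by at most $2r_k$. By Theorem~\ref{thm:stable}, we may therefore assume that $f(r)/r$ is bounded. Then the metric of $Y_f$ is bi-Lipschitz to the Euclidean one.

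It suffices to bound the area enclosed by a simple Euclidean polygon that avoids $o$. Indeed, a closed polygon in general position splits into simple ones of the same total length, and the asserted bounds are superadditive. An arbitrary closed Lipschitz path can be cut into $n$ arcs of equal length, and these can be replaced by polygonal arcs in general position that have nearly the same endpoints and are at most slightly longer. By \eqref{eq:subadd} and the bi-Lipschitz equivalence, this changes the filling area by $O(1/n)$.

Let $\gamma$ be such a simple polygon, positively oriented, of length $l$ and enclosing $\Omega$. Let $[r_0,r_1]$ be the range of $r$ on $\gamma$. Put $Q=1+\omega(r_1/2)$, so that $\epsilon(r_1)=2-2/Q$. The function
\[
m(r)=\frac2{r^2}\int_0^rf=2\int_0^1x\,\frac{f(xr)}{xr}\,dx
\]
is nonincreasing and satisfies $m\geq f/r$. For $r\leq r_1$ and $x\leq1$, \eqref{eq:f} gives $f(xr)/(xr)\leq x^{-\epsilon(r_1)}f(r)/r$. Hence $m\leq Qf/r$ on $(0,r_1]$.

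Let $\kappa=Q$ if $f\geq2r$ everywhere, and $\kappa=1$ otherwise. In both cases $m\geq\kappa$. Stokes' theorem gives $\Ha(\Omega)=\frac12\int_\gamma r^2m\,d\theta$. Since $m'\leq0$, it also gives $\int_\gamma m\,d\theta\leq0$ if $o\notin\Omega$. If $o\in\Omega$, we apply it between $\gamma$ and a large circle and get $\int_\gamma m\,d\theta\geq2\pi\kappa$. Parametrize $\gamma$ on $[0,2\pi]$ with constant speed. Lemma~\ref{lemm:hurwitz} applies to $\psi=m\theta'/\kappa$ and yields
\begin{equation}\label{eq:area}
\Ha(\Omega)=\frac\kappa2\int r^2\psi\leq\frac\kappa2\int\Big((r')^2+\frac{Q^2}{\kappa^2}f^2(\theta')^2\Big)\leq\frac{Q^2}{\kappa}\,\frac{l^2}{4\pi}.
\end{equation}
If $l\geq r_1/2$, then $Q\leq1+\omega(l)$ and both assertions follow.

Suppose that $l<r_1/2$. Then $r_0\geq r_1-l/2>3r_1/4$. So $\gamma$ is too short to surround $o$, and $\Omega\subset\{r_0\leq r\leq r_1\}$. On this annulus, the linear function $\tilde f(r)=rf(r_1)/r_1$ satisfies $\tilde f\leq f\leq(r_1/r_0)^{\epsilon(r_1)}\tilde f$. Inequality \eqref{eq:area} holds for $\tilde f$ with $Q=\kappa=1$, and therefore
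\[
\Ha(\Omega)\leq(r_1/r_0)^{\epsilon(r_1)}\,\frac{l^2}{4\pi}.
\]
Now $\log(r_1/r_0)\leq l/(2r_0)\leq2l/(3r_1)$, while concavity gives $\epsilon(r_1)\leq2\omega(r_1/2)\leq r_1\omega(l)/l$. Thus $(r_1/r_0)^{\epsilon(r_1)}\leq e^{2\omega(l)/3}\leq1+\omega(l)$.
\end{proof}

\section{Spaces in which minimal disks branch everywhere}\label{sec:ex}

\subsection{Local modifications}
For $k=1,2$, let $\mathcal{C}_k$ be the space $Y_f$ with $f(r)=kr$, which is the Euclidean cone of angle $2\pi k$. A \emph{$\rho$-modification} of $\mathcal{C}_k$ is a $1$-Lipschitz surjection $\phi\colon\mathcal{C}_k\to Y$ onto a proper geodesic space that maps $\{r>\rho/2\}$ bijectively and locally isometrically onto $Y\setminus\phi(\{r\leq\rho/2\})$.

\begin{lemm}\label{lemm:blocks}
Let $\omega\leq1/2$ be a gauge and let $\rho>0$. There are $\rho$-modifications of the following three types, each with an $\omega$-isoperimetric target.
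\begin{enumerate}[label=(\Alph*)]
\item If $\int_0^1\omega(s)\,ds/s=\infty$: a homeomorphism $\mathcal{C}_1\to Y_f$, where $f$ is piecewise linear and $f(r)=2r$ near $0$.
\item If \eqref{eq:conv} holds: a homeomorphism $\mathcal{C}_2\to Y_f$, where $f$ is piecewise linear on compact subsets of $(0,\infty)$ and $\int_0^1dr/f<\infty$.
\item The quotient map that identifies $(r,0)$ with $(r,\pi)$ in $\mathcal{C}_2$ for $r\leq\rho/2$.
\end{enumerate}
\end{lemm}

\begin{proof}
Suppose that $f'\geq k$, with equality for $r>\rho_0$. Then $(r,\theta)\mapsto(f^{-1}(kr),\theta)$ is a $1$-Lipschitz homeomorphism $\mathcal{C}_k\to Y_f$, and it is a $\rho$-modification if $f(\rho_0)\leq\rho/2$. We take $\rho_0=\rho/12$ and construct such functions with $f(\rho_0)\leq6\rho_0$.

(A) We have $\sum_j\omega(2^{-j})=\infty$. So there are finitely many numbers $0\leq\beta_j\leq\omega(2^{-j})/12$, indexed by integers $j$ with $2^{-j}\leq\rho_0$, whose sum is $1$. Let
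\[
f(r)=r+\sum_j\beta_j\min\{r,2^{-j}\}.
\]
Then
\[
0\leq f-rf'=\sum_{2^{-j}<r}\beta_j2^{-j}\leq\frac{r\,\omega(r)}{6}\leq\frac{f(r)\,\omega(r/2)}{3}.
\]
Thus \eqref{eq:f} holds for the gauge $\omega/3$. Since $(1+\omega/3)^2\leq1+\omega$, Proposition~\ref{prop:rev} gives the claim.

(B) Let $\epsilon$ be as in \eqref{eq:f}, and note that $\epsilon\leq2/3$. Put $p_0(r)=2\exp(\int_r^{\rho_0}\epsilon(s)\,ds/s)$ for $r\leq\rho_0$, and $p_0(r)=2$ for $r\geq\rho_0$. For $0<x<1$ we have $p_0(xr)\leq x^{-\epsilon(r)}p_0(r)$, with strict inequality for small $x$. Hence
\[
(1-\epsilon(r))\int_0^rp_0<r\,p_0(r)\qquad\text{for all }r>0.
\]
Both sides are continuous. So we can choose a nonincreasing step function $p$, with jumps accumulating only at $0$, such that $\max\{2,p_0/2\}\leq p\leq p_0$ and $(1-\epsilon(r))\int_0^rp_0\leq r\,p(r)$. Then $f(r)=\int_0^rp$ satisfies \eqref{eq:f}, $f\geq2r$ and $f(\rho_0)\leq6\rho_0$. Moreover $f\geq rp_0/2$, so $\int_0^1dr/f<\infty$ by \eqref{eq:conv}. Proposition~\ref{prop:rev} applies again.

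(C) We call the image of the two identified segments the \emph{seam}. The quotient is a piecewise Euclidean $2$-complex. It is contractible, since the quotient map only folds an arc onto an arc. At either end of the seam, the link consists of two circles of length $2\pi$ with one common point. At an interior point of the seam, it consists of four arcs of length $\pi$ with common endpoints. By the link condition and the Cartan--Hadamard theorem \cite[Chapters II.4 and II.5]{BH99}, the quotient is CAT(0). Its Dehn function is therefore at most $l^2/4\pi$ by \cite{Res68}.
\end{proof}

Let $X$ be a compact geodesic space containing a closed ball $B$ of radius $b$ that is isometric to $\{r\leq b\}\subset\mathcal{C}_k$. Let $\phi\colon\mathcal{C}_k\to Y$ be one of these $\rho$-modifications, with $\rho\leq b/2$. Replacing $B$ by $\phi(B)$ and taking the induced length metric gives a compact geodesic space $X'$. The map $\phi$ extends by the identity to a $1$-Lipschitz surjection $X\to X'$. It decreases distances by at most $2\rho$, as one sees by considering the first and last points of a geodesic in $M=\phi(\{r\leq\rho\})$.

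\begin{lemm}\label{lemm:insert}
Let $\omega'\leq\omega''$ be gauges with $\inf_{l\geq b}(\omega''(l)-\omega'(l))>0$. Suppose that $X$ and $Y$ are $\omega'$-isoperimetric. If $\rho$ is small enough in terms of $b,\omega',\omega''$, then $X'$ is $\omega''$-isoperimetric.
\end{lemm}

\begin{proof}
Let $\gamma$ be a closed Lipschitz path in $X'$ of length $l$. If $\gamma$ avoids the interior of $M$, we fill it in $X$ and apply $\phi$. If $\gamma$ lies in $\phi(B)$, we fill it in $Y$ and apply the radial retraction onto $\phi(B)$, which is $1$-Lipschitz. In both cases $\Fill(\gamma)\leq\delta_{\omega'}(l)$.

Otherwise, write $\gamma=\alpha_1\beta_1\cdots\alpha_n\beta_n$, where the $\alpha_i$ are the excursions from $M$ that leave $\phi(B)$ and the $\beta_i$ lie in $\phi(B)$. Each $\alpha_i$ has length at least $2(b-\rho)\geq b$, so $1\leq n\leq l/b$. Join the endpoints of $\beta_i$ by an arc $c_i\subset\partial M$ of length at most $2\pi\rho$. The closed paths $\alpha_1c_1\cdots\alpha_nc_n$ and $\beta_ic_i^{-1}$ are of the two kinds already treated, and their total length is at most $(1+4\pi\rho/b)\,l$. By \eqref{eq:subadd} and superadditivity,
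\[
\Fill(\gamma)\leq(1+4\pi\rho/b)^3\,\delta_{\omega'}(l).
\]
Since $l\geq b$, this is at most $\delta_{\omega''}(l)$ when $\rho$ is small.
\end{proof}

\subsection{The construction}
We build the spaces for Theorems~\ref{thm:collapse}(i) and~\ref{thm:branch}(i) together and refer to them as the first and the second example. In both cases $\int_0^1\omega(s)\,ds/s=\infty$. Put
\[
\omega_0(l)=\min\{\omega(l/2),\tfrac12\sup\omega\},\qquad\omega_j=2^{-j}\omega_0+(1-2^{-j})\,\omega.
\]
These are gauges, and $\omega_0$ satisfies the same integral hypothesis as $\omega$. By concavity, $\omega-\omega_0$ has a positive lower bound on $[b,\infty)$ for each $b>0$. So Lemma~\ref{lemm:insert} applies to each pair $\omega_j,\omega_{j+1}$. All modifications below are taken from Lemma~\ref{lemm:blocks} with the gauge $\omega_0$.

We define pseudometrics $d_0\geq d_1\geq\cdots$ on $\cD$ whose quotient spaces $X_n$ are geodesic and $\omega_{2n}$-isoperimetric. We also define compact nowhere dense sets $T_0\subset T_1\subset\cdots$ in $\cD$ such that, outside $T_n$, no points are identified and $X_n$ is locally Euclidean. Let $d_0$ be the Euclidean metric, let $T_0=\Sone$, and let $(U_n)_{n\geq1}$ be a base of nonempty open sets for $\D$.

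In step $n$, choose a closed ball $B_n\subset U_n\setminus T_{n-1}$ of $X_{n-1}$ that is isometric to a Euclidean disk and has $d_0$-diameter less than $1/n$. Apply a modification of type (A) at its center $o_n$. A small ball about $o_n$ is now isometric to a ball about the vertex of $\mathcal{C}_2$. In that ball, apply a modification of type (B) in the first example and of type (C) in the second. If both parameters $\rho$ are small, the resulting space $X_n$ is $\omega_{2n}$-isoperimetric by Lemma~\ref{lemm:insert}.

We form $T_n$ by adding to $T_{n-1}$ the point $o_n$, the circles along which the new functions $f$ change slope, and the following sets.
\begin{itemize}
\item In the first example, fix a closed ball $V_n\subset B_n$ about $o_n$ on which $X_n$ carries the metric $dr^2+f_n(r)^2d\theta^2$ from (B), and add $\partial V_n$. Each later ball $B_m$ is then either disjoint from $V_n$ or contained in $V_n\setminus\{o_n\}$. In the latter case we require $B_m$ to be so small that its projection to the $\theta$-circle has length at most $2^{-m}$.
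\item In the second example, add the arc $S_n$ that is folded onto the seam. Near an interior point of the seam, $X_n$ consists of four half-disks glued along their diameter. Choose three points on this diameter and one point in each of three of the half-disks. Joining them by segments gives an embedded copy of the nonplanar graph $K_{3,3}$. Add the preimage of this graph as well.
\end{itemize}

Let $d=\lim d_n$ and $E_n=\{d_n=0\}\subset\cD\times\cD$. Let $F_n$ be the compact set of pairs at Euclidean distance at least $1/n$ from $E_n$. We choose the parameters $\rho$ so small that, for all $n$,
\[
\sup(d_n-d)<\min\big\{1/n,\ \inf\nolimits_{F_n}d_n\big\}.
\]
This can be arranged by imposing finitely many smallness conditions at each step. The set $E=\bigcup_nE_n$ is closed, because it contains the diagonal and $E_n\setminus E_{n-1}\subset B_n\times B_n$. A pair outside $E$ therefore lies in some $F_n$, and so $\{d=0\}=E$.

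Let $X$ be the metric quotient of $(\cD,d)$ and $P\colon\cD\to X$ the projection, which is $1$-Lipschitz. As the Gromov--Hausdorff limit of $(X_n)$, the space $X$ is compact and geodesic. It is $\omega$-isoperimetric by Theorem~\ref{thm:stable}. The set $\Gamma=P(\Sone)$ is a rectifiable Jordan curve. Let $u$ be any minimal disk spanning $\Gamma$, and let $\lambda$ be its conformal factor.

\subsection{Proof of Theorem~\ref{thm:collapse}(i)}
In the first example $P$ is a homeomorphism, and we use it to identify $X$ with $\cD$. Being weakly conformal and of least area, $u$ has least energy in $\Lambda(\Gamma,X)$. It is therefore surjective with connected fibers, by \cite[Theorem 1.2]{LW20}; see also \cite[Section 2.3]{CR}. By the area formula, almost every fiber is finite and hence a single point.

We claim that $u^{-1}(o_n)$ is nondegenerate for each $n$. We work in the coordinates $(r,\theta)$ of $V_n$. Let $J$ be the set of angles outside the projections of all balls $B_m\subset V_n$ with $m>n$. Its measure satisfies $|J|\geq2\pi-1$. The map
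\[
\Psi\colon\operatorname{int}V_n\setminus\{o_n\}\to\mathbb{R}/|J|\mathbb{Z},\qquad\Psi(r,\theta)=\int_0^\theta\mathbf{1}_J,
\]
has degree one on circles about $o_n$ and is constant on each of these balls.

The local Lipschitz constant of $\Psi$ with respect to $d_n$ is at most $1/f_n(r)$. The same holds for every $d_m$ with $m>n$, because $d_m$ and $d_{m-1}$ agree locally outside a compact subset of the interior of $B_m$. It also holds for $d$. To see this, let $U$ be a neighborhood of a given point on which $1/f_n(r)\leq L$. If $y,y'$ are close to that point and $m$ is large, a $d_m$-geodesic from $y$ to $y'$ stays in $U$, since $d\leq d_m$ and $d_m(y,y')\to d(y,y')$. Letting $m\to\infty$ shows that $\Psi(y)$ and $\Psi(y')$ are at distance at most $L\,d(y,y')$.

Suppose that $u^{-1}(o_n)$ is a single point $z$, which necessarily lies in $\D$. Choose $t_1$ with $u(B(z,t_1))\subset\operatorname{int}V_n$. For $t<t_1$, the path $u|_{\partial B(z,t)}$ is homotopic to $u|_{\Sone}$ in $X\setminus\{o_n\}$, so it winds once around $o_n$. Composing with $\Psi$ gives
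\[
|J|\leq\int_{\partial B(z,t)}\frac{\lambda}{f_n(r\circ u)}\,ds\qquad\text{for almost every }t<t_1.
\]
By the Cauchy--Schwarz inequality, the area formula and the inequality $d\leq d_n$,
\[
\int_0^{t_1}\frac{|J|^2}{2\pi t}\,dt\leq\int_{B(z,t_1)}\frac{\lambda^2}{f_n(r\circ u)^2}\leq\int_{V_n}\frac{d\Ha_d}{f_n(r)^2}\leq\int_{V_n}\frac{dr\,d\theta}{f_n(r)}<\infty.
\]
The left-hand side is infinite. This proves the claim.

Finally, suppose that a nonempty open set $U\subset\D$ meets no nondegenerate fiber. Then $u$ is injective on $U$, so $u(U)$ is open by invariance of domain. It therefore contains some $o_n$, contrary to the claim. \qed

\subsection{Proof of Theorem~\ref{thm:branch}(i)}
We first show that $u$ is surjective in the second example. The arcs $S_n\subset\D$ are pairwise disjoint, and their diameters tend to $0$. By Moore's theorem \cite[Section 25]{Dav86}, collapsing each of them to a point turns $\cD$ into a closed disk whose boundary is the image of $\Sone$. The collapsing map has the form $\Pi\circ P$ with $\Pi$ continuous. The map $\Pi\circ u$ has degree $\pm1$ on the boundary and is therefore onto. It follows that the compact set $u(\cD)$ contains the dense set $P(\cD\setminus\bigcup_nS_n)$, and hence equals $X$.

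The map $P$ belongs to $\Lambda(\Gamma,X)$. It has multiplicity one outside the images of the seams, which form an $\Ha$-null set. Thus
\[
\Area(u)\leq\Area(P)=\Ha(X)<\infty.
\]
By surjectivity and the area formula, almost every point of $X$ has exactly one preimage under $u$.

Suppose that $u$ is injective on the closure of an open disk $U$, with $\overline U\subset\D$. Then $u(U)$ has topological dimension two, so $\Ha(u(U))>0$ by \cite[Theorem VII.2]{HW41}. Some point of $u(U)$ thus has no preimage outside $U$. Consequently $X\setminus u(\cD\setminus U)$ is a nonempty open subset of $X$ that is contained in $u(U)$, and so it embeds in the plane. On the other hand, it contains $P(U_n)$ for some $n$. Hence it contains the copy of $K_{3,3}$ chosen in step $n$, which remains embedded in $X$ because all later arcs $S_m$ avoid $T_n$. This is a contradiction, so the branch set of $u$ is all of $\D$. \qed

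\end{document}
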